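\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Steiner--Wiener indices of trees]{A short solution of the inverse problem for the Steiner--Wiener index of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Beker and Mrazovi\'c proved that the Steiner--Wiener $k$ indices of trees include all large integers exactly when $k$ is even. For odd $k$, they showed that these indices agree, up to density zero, with the integers $N$ having a divisor between $N^{1/(k+1)}$ and $N^{1/k}$. We derive both theorems from one elementary construction, in which a path and some stars are attached to a root. It uses a single finite-difference identity and expansions in a fixed base, and it replaces both the multiscale switching argument and the local central limit theorem of the original proofs.
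\end{abstract}

\maketitle

\section{Introduction}

Summing the distances between all pairs of vertices of a connected graph $G$ gives its Wiener index, an invariant which has been studied in chemical graph theory since the work of Wiener \cite{Wiener}. To pass from pairs to larger sets $S\subseteq V(G)$, one uses the \emph{Steiner distance} $d_G(S)$, the number of edges in a smallest subtree of $G$ that contains $S$. For $k\geq2$, Li, Mao and Gutman \cite{LMG} defined the \emph{Steiner--Wiener $k$ index}
\[
    \SW_k(G)=\sum_{\substack{S\subseteq V(G)\\ |S|=k}}d_G(S),
\]
so that $\SW_2$ is the Wiener index.

The inverse problem for trees, posed in \cite{LMGinverse}, asks for a description of
\[
    \cT_k=\{\SW_k(T):T\text{ is a finite tree}\}.
\]
Wagner \cite{Wagner} and Wang and Yu \cite{WangYu} showed that $\cT_2$ is cofinite. Using the circle method, Bernert and Shaw \cite{BS} obtained cofiniteness for every $k$ when all connected graphs are allowed. The case of trees was then settled by Beker and Mrazovi\'c \cite{BM} in two theorems. The purpose of this note is to give simpler proofs of both.

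\begin{theorem}[Beker--Mrazovi\'c]\label{t:cofinite}
    For $k\geq2$, the set $\cT_k$ contains all sufficiently large integers if and only if $k$ is even.
\end{theorem}

The second theorem describes $\cT_k$ for odd $k$. Let $d(E)$ denote the asymptotic density of $E\subseteq\N$. For $0<\alpha<\beta<1$, a theorem of Tenenbaum \cite{Tenenbaum} states that the integers $N$ with a divisor in $(N^\alpha,N^\beta]$ have a density, which is denoted by $h(\alpha,\beta)$. Put $\delta=1-(1+\log\log2)/\log2$.

\begin{theorem}[Beker--Mrazovi\'c]\label{t:density}
    Let $k\geq3$ be odd, and let $\cD_k$ be the set of $N\in\N$ with a divisor in $(N^{1/(k+1)},N^{1/k}]$. Then $d(\cT_k\triangle\cD_k)=0$. Consequently $\cT_k$ has a density, and
    \[
        d(\cT_k)=h\Bigl(\frac1{k+1},\frac1k\Bigr)\asymp k^{-\delta}(\log k)^{-3/2},
    \]
    with absolute implied constants.
\end{theorem}

\subsection*{Overview of the arguments.}
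Up to a term depending only on the number $n$ of vertices, the index of a tree is a sum of values of a polynomial $F$, one for each edge. The proofs in \cite{BM} use caterpillars, which lead to sums of $F$ at \emph{distinct} arguments. For Theorem~\ref{t:cofinite}, finite differences of all orders are placed on disjoint supports, one scale at a time, and the placements are kept coherent as $n$ varies. This does not locate the resulting interval of values well enough for Theorem~\ref{t:density}. That theorem is obtained separately from a local central limit theorem, whose proof involves Weyl's inequality and progressions in iterated sumsets.

We use different trees. Attaching a star with $a$ vertices to a root contributes $F(a)$, and the same star may be attached repeatedly. If $F$ has degree $r$, then its $r$th difference with step $2^j$ is a fixed multiple of $2^{rj}$. Repeating this difference fewer than $2^r$ times therefore lets us choose the $j$th digit of a number in base $2^r$. The numbers of vertices spent on the digits form a geometric series, so $n/2$ vertices suffice to fill an interval of length $\gg n^k$, apart from a divisibility condition. There is no need to track the position of this interval, because the stars contribute at most $n^k$ in total. One pendant path then moves the interval, in small steps, up to height $\gg n^{k+1}$.

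The outcome is Proposition~\ref{p:main}, which covers both parities of $k$. It matches the trivial size restrictions up to constant factors, and so the Hardy--Ramanujan theorem is enough to deduce $d(\cT_k\triangle\cD_k)=0$. The theorems of Tenenbaum and Ford enter only as statements about the density of $\cD_k$.

Several ingredients are borrowed. The polynomial $F$, the divisibility obstruction for odd $k$ and the comparison with $\cD_k$ come from \cite{BM}, as does the idea of exchanging the two halves of a finite difference inside a tree. In additive number theory that device is much older; see Wright \cite{Wright} and Graham \cite{Graham}. Stars attached to a root are the trees used by Wagner \cite{Wagner} for $k=2$. Lemma~\ref{l:erdos} is the multiplication table argument of Erd\H{o}s \cite{Erdos}.

\subsection*{Organisation of the paper.}
Section~\ref{s:prelim} describes the trees and proves the facts we need about $F$. Sections~\ref{s:odd} and~\ref{s:even} prove Theorem~\ref{t:cofinite} for odd and even $k$, with the construction given in the latter. Theorem~\ref{t:density} is deduced in Section~\ref{s:density}. Section~\ref{s:further} shows that diameter four suffices when $k$ is even.

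\subsection*{Notation.}
We write $\N=\{1,2,\dots\}$ and $\Delta f(x)=f(x+1)-f(x)$, and we regard $\binom xj$ as a polynomial in $x$. The integer $k\geq2$ is fixed, and $n$ is always large in terms of $k$. The constants implied by $O$, $\ll$, $\gg$ and $\asymp$ may depend on $k$ unless they are said to be absolute.

\section{Preliminaries}\label{s:prelim}

Let $T$ be a rooted tree on $n$ vertices, and let $m_e$ be the number of vertices that an edge $e$ separates from the root. The $k$-sets whose smallest subtree uses $e$ are those with vertices on both sides of $e$, and they number $\binom nk-\binom{m_e}k-\binom{n-m_e}k$. Summing over the $n-1$ edges, we get
\begin{equation}\label{eq:edges}
    \SW_k(T)=G_n+\sum_{e\in E(T)}F(m_e),
\end{equation}
where
\[
    F(x)=\binom{n-1}k-\binom xk-\binom{n-x}k,
    \qquad
    G_n=(n-1)\binom{n-1}{k-1}.
\]
Note that $F(1)=0$, that $G_n=-(n-1)F(0)$, and that $0\leq G_n\leq n^k$.

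Let $p,s\geq0$ and $a_1,\dots,a_s\in\N$ satisfy $p+a_1+\dots+a_s\leq n-1$. Join a root to one end of a path with $p$ vertices (if $p>0$) and to the centres of $s$ stars with $a_1,\dots,a_s$ vertices. Then add leaves at the root until there are $n$ vertices. Since pendant edges contribute $F(1)=0$, the resulting tree has index
\begin{equation}\label{eq:tree}
    G_n+P(p)+F(a_1)+\dots+F(a_s),
    \qquad\text{where }P(p)=\sum_{a=1}^pF(a).
\end{equation}

Pascal's rule gives
\begin{equation}\label{eq:differences}
    \Delta^jF(x)=(-1)^{j-1}\binom{n-j-x}{k-j}-\binom{x}{k-j}
    \qquad(1\leq j\leq k).
\end{equation}
Taking $j=1$, we see that $0\leq\Delta F(x)\leq n^{k-1}$ for integers $1\leq x\leq n/2-1$, and that $\Delta F(x)\gg n^{k-1}$ for $1\leq x\leq n/3$. Hence, for $a\in\N$,
\begin{equation}\label{eq:size}
    0\leq F(a)\leq an^{k-1}\quad(a\leq n/2),
    \qquad
    F(a)\gg(a-1)n^{k-1}\quad(a\leq n/3).
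\end{equation}
Taking $j=k-1$, we see that $\Delta^{k-1}F(x)$ equals $n-k+1-2x$ for even $k$ and $-(n-k+1)$ for odd $k$. Thus $F$ has degree $r$ and $\Delta^rF=-c$, where
\[
    (r,c)=
    \begin{cases}
        (k,\,2)&\text{if $k$ is even},\\
        (k-1,\,n-k+1)&\text{if $k$ is odd}.
    \end{cases}
\]
In both cases $cn^r\asymp n^k$. Finally, let
\[
    g=\gcd\bigl(F(1),\dots,F(k+1)\bigr).
\]

\begin{lemma}\label{l:divisibility}
    The following statements hold.
    \begin{enumerate}
        \item[(i)] The number $g$ divides $G_n$, every $F(x)$ with $x\in\Z$, and the index of every tree on $n$ vertices.
        \item[(ii)] We have $g\mid c$ and $c\mid k!\,g$.
        \item[(iii)] If $k$ and $n$ are both even, then $g=1$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    The identity $\Delta^{k+1}F=0$ is an integer recurrence whose first and last coefficients are $\pm1$. Hence $g$ divides $F(x)$ for all $x\in\Z$, and (i) follows from $G_n=-(n-1)F(0)$ and \eqref{eq:edges}. It also follows that $g$ divides $\Delta^rF(0)=-c$ and $\Delta^{k-1}F(0)=\pm(n-k+1)$, which proves (iii) and the first half of (ii).

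    The second half of (ii) is trivial for even $k$. For odd $k$ we have $n\equiv k-1\pmod c$. Writing $(z)_k=z(z-1)\cdots(z-k+1)$, we obtain
    \[
        k!\,F(x)\equiv(k-2)_k-(x)_k-(k-1-x)_k=0\pmod c
    \]
    for all $x\in\Z$, because $(k-2)_k=0$ and $(k-1-x)_k=(-1)^k(x)_k$.
\end{proof}

\section{Proof of Theorem~\ref{t:cofinite} for odd $k$}\label{s:odd}

The next lemma shows that $\cT_k$ contains only finitely many primes when $k$ is odd, so that it is not cofinite. This is the argument of \cite{BM}.

\begin{lemma}\label{l:necessary}
    Let $k$ be odd. If $C$ is large enough in terms of $k$, then every sufficiently large $N\in\cT_k$ has a divisor in $[N^{1/(k+1)}/C,\,CN^{1/k}]$.
\end{lemma}

\begin{proof}
    Suppose that $N=\SW_k(T)$, where $T$ has $n$ vertices. Each Steiner distance lies between $1$ and $n$, so $\binom nk\leq N\leq n\binom nk$. Thus $n$ is large and $N^{1/(k+1)}\leq n\ll N^{1/k}$. By Lemma~\ref{l:divisibility}, $g$ divides $N$ and $g\asymp c\asymp n$.
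\end{proof}

\section{Proof of Theorem~\ref{t:cofinite} for even $k$}\label{s:even}

The following proposition is the main step in the proofs of both theorems. It makes no assumption on the parity of $k$.

\begin{proposition}\label{p:main}
    There is $\eta=\eta(k)>0$ such that, for all large $n$, every multiple of $g$ in $[2n^k,\eta n^{k+1}]$ is the Steiner--Wiener $k$ index of a tree on $n$ vertices.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:cofinite} for even $k$]
    For large even $n$ we have $g=1$, so $\cT_k$ contains every integer in $[2n^k,\eta n^{k+1}]$. These intervals cover all large integers, since $2(n+2)^k\leq\eta n^{k+1}$ for large $n$.
\end{proof}

To prove the proposition, we first study the contribution of the stars. Let
\[
    \Sigma(t)=\bigl\{F(a_1)+\dots+F(a_s):s\geq0,\ a_i\in\N,\ a_1+\dots+a_s\leq t\bigr\}.
\]
The $a_i$ need not be distinct, so
\begin{equation}\label{eq:additive}
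    \Sigma(t)+\Sigma(t')\subseteq\Sigma(t+t').
\end{equation}
Moreover, by Lemma~\ref{l:divisibility}(i) and \eqref{eq:size},
\begin{equation}\label{eq:location}
    \Sigma(t)\subseteq g\Z\cap[0,tn^{k-1}]\qquad(0\leq t\leq n/2).
\end{equation}

\begin{lemma}\label{l:digits}
    Let $K=k4^k$. For every $J\in\N$, the set $\Sigma(K2^J)$ contains an arithmetic progression with $2^{rJ}$ terms and common difference $c$.
\end{lemma}

\begin{proof}
    Let $\ell\in\N$. Since $F$ has degree $r$ and $\Delta^rF=-c$, its $r$th difference with step $\ell$ is
    \[
        \sum_{i=0}^r(-1)^{r-i}\binom riF(1+i\ell)=-c\ell^r.
    \]
    Separating the two signs, we write this as $v=u+c\ell^r$, where each of $u$ and $v$ is a sum of $2^{r-1}$ values of $F$ at positive integers not exceeding $2k\ell$. In particular $u,v\in\Sigma(k2^k\ell)$. Adding $t$ copies of $v$ to $2^r-1-t$ copies of $u$, we find that
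    \[
        b_\ell+tc\ell^r\in\Sigma(K\ell)\qquad(0\leq t<2^r),
    \]
    where $b_\ell=(2^r-1)u$ does not depend on $t$.

    Now take $\ell=1,2,4,\dots,2^{J-1}$, and let $b$ be the sum of the corresponding $b_\ell$. By \eqref{eq:additive}, the set $\Sigma(K2^J)$ contains
    \[
        b+c\sum_{j=0}^{J-1}t_j2^{rj}
    \]
    for every choice of digits $0\leq t_j<2^r$. The last sum takes every integer value from $0$ to $2^{rJ}-1$.
\end{proof}

A bounded number of further vertices takes care of the residue classes modulo $c$.

\begin{lemma}\label{l:interval}
    There is $\eps=\eps(k)\in(0,1/3]$ such that, for all large $n$, the set $\Sigma(n/2)$ contains every multiple of $g$ in some interval $[B,B+\eps n^k]$ with $0\leq B\leq n^k$.
\end{lemma}

\begin{proof}
    Apply Lemma~\ref{l:digits} with the largest $J$ for which $K2^J\leq n/3$. Then $2^J\gg n$, so $\Sigma(n/3)$ contains a progression $b,b+c,\dots,b+L$ with $L\gg cn^r\gg n^k$. By \eqref{eq:location}, $b$ is a multiple of $g$ and $0\leq b\leq n^k/3$.

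    Put $W=k!\,(k+1)^2$, and let $M$ be a multiple of $g$ in $[b+Wn^{k-1},\,b+L]$. By the definition of $g$, we can write $M-b$ as an integer combination of $F(1),\dots,F(k+1)$. Reduce its coefficients modulo $k!$, so that they lie in $[0,k!)$. The result is a number $w\in\Sigma(W)$, and $w\equiv M-b\pmod c$ because $c\mid k!\,g$. By \eqref{eq:location} we have $0\leq w\leq Wn^{k-1}$, so $M-w$ is a term of the progression. Therefore
    \[
        M\in\Sigma(n/3)+\Sigma(W)\subseteq\Sigma(n/2).
    \]
    The lemma follows with $B=b+Wn^{k-1}$, since $L-Wn^{k-1}\gg n^k$.
\end{proof}

It remains to choose the length of the path.

\begin{proof}[Proof of Proposition~\ref{p:main}]
    Take $\eps$ and $B$ from Lemma~\ref{l:interval}, and let $q=\lfloor\eps n\rfloor$. By \eqref{eq:size}, the sequence $0=P(0),P(1),\dots,P(q)$ is non-decreasing with steps at most $\eps n^k$, and $P(q)\geq\eta n^{k+1}$ for some $\eta=\eta(k)>0$.

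    Let $N$ be a multiple of $g$ in $[2n^k,\eta n^{k+1}]$. Then $0\leq N-G_n-B\leq P(q)$, so there is $p\leq q$ such that
    \[
        B\leq N-G_n-P(p)\leq B+\eps n^k.
    \]
    The number in the middle is a multiple of $g$, and hence equals $F(a_1)+\dots+F(a_s)$ for some $a_i\in\N$ with sum at most $n/2$. As $p+n/2\leq n-1$, formula \eqref{eq:tree} provides a tree on $n$ vertices with index $N$.
\end{proof}

\section{Proof of Theorem~\ref{t:density}}\label{s:density}

In this section $k$ is odd, and we put $\alpha=1/(k+1)$ and $\beta=1/k$. Proposition~\ref{p:main} gives a converse to Lemma~\ref{l:necessary}, up to constant factors.

\begin{lemma}\label{l:sufficient}
    If $C$ is large enough in terms of $k$, then every sufficiently large $N$ with a divisor in $[CN^\alpha,\,N^\beta/C]$ belongs to $\cT_k$.
\end{lemma}

\begin{proof}
    Let $D$ be such a divisor and take $n=D+k-1$. Then $c=D$, so $g$ divides $N$ by Lemma~\ref{l:divisibility}(ii). Also $n$ is large and $D\leq n\leq2D$. For large $C$ this gives
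    \[
        2n^k\leq2^{k+1}C^{-k}N\leq N\leq\eta C^{k+1}N\leq\eta n^{k+1},
    \]
    and Proposition~\ref{p:main} applies.
\end{proof}

To show that the constant factors are harmless, we use the theorem of Hardy and Ramanujan \cite{HR}. Let $\Omega(m)$ count the prime factors of $m$ with multiplicity. The theorem states that, for each fixed $\theta>0$, all but $o(y)$ of the integers $m\leq y$ satisfy $|\Omega(m)-\log\log y|\leq\theta\log\log y$.

\begin{lemma}\label{l:erdos}
    Fix $0<\gamma<1$ and $C>1$. The set $E(\gamma,C)$ of those $N\in\N$ with a divisor in $[N^\gamma/C,\,CN^\gamma]$ has density zero.
\end{lemma}

\begin{proof}
    Every $N\leq x$ in this set is a product $ab$ with $a\leq Cx^\gamma$ and $b\leq Cx^{1-\gamma}$. There are at most $C^2x$ pairs $(a,b)$ in this range. By the Hardy--Ramanujan theorem, all but $o(x)$ of them satisfy $\Omega(a),\Omega(b)\geq\frac23\log\log x$. Such a pair has $\Omega(ab)\geq\frac43\log\log x$, and by the same theorem only $o(x)$ integers up to $x$ have that many prime factors.
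\end{proof}

For the size of the density we need the following case of Ford's theorem \cite[Theorem~1]{Ford}. Let $H(x,y,z)$ count the positive integers up to $x$ with a divisor in $(y,z]$. If $x$ is large, $100\leq y\leq\sqrt x$ and $2y\leq z=y^{1+u}\leq y^2$, then
\begin{equation}\label{eq:ford}
    H(x,y,z)\asymp xu^\delta\bigl(\log(2/u)\bigr)^{-3/2},
\end{equation}
with absolute implied constants.

\begin{proof}[Proof of Theorem~\ref{t:density}]
    Fix $C>1$ for which Lemmas~\ref{l:necessary} and~\ref{l:sufficient} both hold. If $N$ is large and lies outside $E(\alpha,C)\cup E(\beta,C)$, then the three intervals
    \[
        [CN^\alpha,\,N^\beta/C]\subseteq(N^\alpha,N^\beta]\subseteq[N^\alpha/C,\,CN^\beta]
    \]
    contain the same divisors of $N$. The two lemmas then show that $N\in\cT_k$ if and only if $N\in\cD_k$. By Lemma~\ref{l:erdos} we have $d(\cT_k\triangle\cD_k)=0$, and Tenenbaum's theorem gives $d(\cT_k)=d(\cD_k)=h(\alpha,\beta)$.

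    Next, fix any $A>1$. If $x/A<N\leq x$ and $N\notin E(\alpha,A)\cup E(\beta,A)$, then $(N^\alpha,N^\beta]$ and $(x^\alpha,x^\beta]$ contain the same divisors of $N$. Hence $|\cD_k\cap[1,x]|$ and $H(x,x^\alpha,x^\beta)$ differ by at most $x/A+o(x)$. As $A$ is arbitrary,
    \[
        h(\alpha,\beta)=\lim_{x\to\infty}\frac{H(x,x^\alpha,x^\beta)}{x}.
    \]
    Applying \eqref{eq:ford} with $y=x^\alpha$ and $u=1/k$ shows that this limit has order $k^{-\delta}(\log k)^{-3/2}$.
\end{proof}

\section{Concluding remarks and open problems}\label{s:further}

When $k$ is even, the path can be dispensed with. This extends Wagner's result \cite{Wagner} on trees of diameter at most four to all even $k$.

\begin{proposition}\label{p:diameter}
    For even $k$, every sufficiently large integer is the Steiner--Wiener $k$ index of a tree of diameter at most four.
\end{proposition}

\begin{proof}
    Let $n$ be large and even, so that $g=1$, and put $\lambda=1/(10\,k!)$. The proof of Lemma~\ref{l:interval}, with $\lambda n/2$ and $\lambda n$ in place of $n/3$ and $n/2$, shows that $\Sigma(\lambda n)$ contains an interval of integers of length $\gg n^k$. This interval lies in $[0,\lambda n^k]$ by \eqref{eq:location}, and its length exceeds $F(2)\sim n^{k-1}/(k-1)!$. Adding between $0$ and $\lfloor n/5\rfloor$ copies of $F(2)$, we deduce that $\Sigma(n/2)$ contains every integer in $[\lambda n^k,2\lambda n^k]$.

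    The trees in \eqref{eq:tree} with $p=0$ have diameter at most four, and we have shown that they realise every integer in $[G_n+\lambda n^k,\,G_n+2\lambda n^k]$. The endpoints move by $O(n^{k-1})$ when $n$ increases by two, so these intervals cover all large integers.
\end{proof}

For $k\geq4$, diameter three is not enough. There are at most $n$ trees with $n$ vertices and diameter at most three, so such trees give only $O(x^{2/k})$ values up to $x$. For odd $k$, no bound on the diameter is compatible with Theorem~\ref{t:density}. Indeed, a tree of bounded diameter has index $N\asymp n^k$, so $N$ has the divisor $g\asymp N^{1/k}$, and such integers have density zero by Lemma~\ref{l:erdos}.

The methods of \cite{BM} give information beyond Theorems~\ref{t:cofinite} and~\ref{t:density} that we have not recovered. They work with caterpillars alone, they count representations, and for a given $n$ they realise almost all multiples of $g$ between the indices of the star and the path. It would be interesting to know whether the count of representations also has an elementary proof. The problem from \cite{BM} of estimating the largest integer outside $\cT_k$ for even $k\geq4$ is not addressed here.

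\begin{thebibliography}{99}

\bibitem{BM}
A.~Beker and R.~Mrazovi\'c, \emph{The inverse problem for the Steiner--Wiener index of trees}, arXiv:2607.20383 (2026).

\bibitem{BS}
C.~Bernert and J.~Shaw, \emph{The inverse problem for the Steiner--Wiener index via additive number theory}, arXiv:2603.17559 (2026).

\bibitem{Erdos}
P.~Erd\H{o}s, \emph{Some remarks on number theory} (in Hebrew), Riveon Lematematika \textbf{9} (1955), 45--48.

\bibitem{Ford}
K.~Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. (2) \textbf{168} (2008), 367--433.

\bibitem{Graham}
R.~L.~Graham, \emph{Complete sequences of polynomial values}, Duke Math. J. \textbf{31} (1964), 275--285.

\bibitem{HR}
G.~H.~Hardy and S.~Ramanujan, \emph{The normal number of prime factors of a number $n$}, Quart. J. Math. \textbf{48} (1917), 76--92.

\bibitem{LMG}
X.~Li, Y.~Mao and I.~Gutman, \emph{The Steiner Wiener index of a graph}, Discuss. Math. Graph Theory \textbf{36} (2016), 455--465.

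\bibitem{LMGinverse}
X.~Li, Y.~Mao and I.~Gutman, \emph{Inverse problem on the Steiner Wiener index}, Discuss. Math. Graph Theory \textbf{38} (2018), 83--95.

\bibitem{Tenenbaum}
G.~Tenenbaum, \emph{Lois de r\'epartition des diviseurs, 2}, Acta Arith. \textbf{38} (1980), 1--36.

\bibitem{Wagner}
S.~G.~Wagner, \emph{A class of trees and its Wiener index}, Acta Appl. Math. \textbf{91} (2006), 119--132.

\bibitem{WangYu}
H.~Wang and G.~Yu, \emph{All but 49 numbers are Wiener indices of trees}, Acta Appl. Math. \textbf{92} (2006), 15--20.

\bibitem{Wiener}
H.~Wiener, \emph{Structural determination of paraffin boiling points}, J. Amer. Chem. Soc. \textbf{69} (1947), 17--20.

\bibitem{Wright}
E.~M.~Wright, \emph{An easier Waring's problem}, J. London Math. Soc. \textbf{9} (1934), 267--272.

\end{thebibliography}

\end{document}
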